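\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Bn}{{\bf B_n}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bz}{{\bf z}}

\begin{document}

\title{Short proofs of the Bohr inequalities on noncommutative polyballs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of Popescu's main results on the Bohr radii of the regular polyball $\Bn$, ${\bf n}\in\NN^k$. These are the equality $K_h(\Bn)=1/3$, the estimates $\frac1{3\sqrt k}<K_{mh}(\Bn)<\frac{2\sqrt{\log k}}{\sqrt k}$ for $k>1$ with their asymptotic refinement, and the extension of the Bombieri--Bourgain theorem. Both lower bounds for the radii come from one Carath\'eodory inequality. A single average of the $k$-th power of a polynomial replaces the Kahane--Salem--Zygmund theorem. The Bombieri--Bourgain asymptotic formula is derived from an explicit power series and an outer function.

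We also show that the lower estimate for $K_{mh}(\Bn)$ does not extend to operator coefficients, and we find the exact radius in that case.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Preliminaries on the universal model
\item[2.] Carath\'eodory's inequality and the Bohr radius $K_h(\Bn)$
\item[3.] The Bohr radius $K_{mh}(\Bn)$
\item[4.] The Bombieri--Bourgain theorem for the polyball
\item[5.] Multi-homogeneous expansions with operator coefficients
\end{enumerate}
\quad References
}

\section*{Introduction}

If $\sum a_mz^m$ has modulus at most $1$ on the unit disc $\DD$, then $\sum|a_m|r^m\le1$ for $r\le\frac13$, and $\frac13$ cannot be increased. This is Bohr's inequality \cite{Bo}. Boas and Khavinson \cite{BK} showed that the corresponding radius for the polydisc $\DD^k$, $k>1$, lies between $1/(3\sqrt k)$ and $2\sqrt{(\log k)/k}$. That radius is now known to be asymptotic to $\sqrt{(\log k)/k}$; see \cite{DFOOS}, \cite{BPS} and, for an error term, \cite{PT}. In one variable, Bombieri and Bourgain \cite{BB} proved that the largest possible value of $\sum|a_m|r^m$ is asymptotic to $(1-r^2)^{-1/2}$ as $r\to1$. Popescu \cite{Po} carried the theorems of \cite{Bo}, \cite{BK} and \cite{BB} over to noncommutative polyballs. Our purpose is to prove his extensions from first principles, without assuming any of the three commutative theorems.

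We begin with the definitions. Fix ${\bf n}=(n_1,\ldots,n_k)\in\NN^k$. Let $\bX=\{X_{i,j}\}$, $1\le i\le k$, $1\le j\le n_i$, be bounded operators on a Hilbert space $\cH$ such that $X_{i,j}$ commutes with $X_{s,t}$ whenever $i\ne s$. Put
$$
\Phi_i(Y):=\sum_{j=1}^{n_i}X_{i,j}YX_{i,j}^*,\qquad
\Delta_\bX:=(id-\Phi_1)\circ\cdots\circ(id-\Phi_k)(I).
$$
The {\it regular polyball} $\Bn(\cH)$ consists of those $\bX$ for which $\|\Phi_i(I)\|<1$ for all $i$ and $\Delta_\bX$ is positive and invertible. Its norm closure is $\Bn(\cH)^-$. When $\cH$ is omitted, all Hilbert spaces are allowed.

Let $\FF:=\FF_{n_1}^+\times\cdots\times\FF_{n_k}^+$, where $\FF_{n_i}^+$ is the unital free semigroup on $g^i_1,\ldots,g^i_{n_i}$. Let $\alpha\mapsto\bX_\alpha$ be the unital multiplicative map on $\FF$ which sends $g^i_j$ to $X_{i,j}$. For $\bp\in\ZZ_+^k$, write $|\bp|:=p_1+\cdots+p_k$, and let $\Lambda_\bp$ be the set of $\alpha\in\FF$ whose $i$-th word has length $p_i$ for every $i$. A power series $F$ with coefficients $A_\alpha\in B(\cK)$ has the {\it multi-homogeneous} and {\it homogeneous} parts
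$$
F_\bp(\bX):=\sum_{\alpha\in\Lambda_\bp}A_\alpha\otimes\bX_\alpha,
\qquad F_m(\bX):=\sum_{|\bp|=m}F_\bp(\bX).
$$
It is {\it free holomorphic} if $\sum_\bp\|F_\bp(\bX)\|<\infty$ on $\Bn$ (see \cite[Section 1]{Po} for equivalent forms of this condition). We set $\|F\|_\infty:=\sup_{\bX\in\Bn}\|F(\bX)\|$ and write $H^\infty(\Bn)$ for the bounded free holomorphic functions with scalar coefficients.

The Bohr radii $K_h(\Bn)$ and $K_{mh}(\Bn)$ are the largest $r\ge0$ for which
$$
\sum_m\|F_m(\bX)\|\le\|F\|_\infty,\quad\text{respectively}\quad
\sum_\bp\|F_\bp(\bX)\|\le\|F\|_\infty,
$$
for all $F\in H^\infty(\Bn)$ and $\bX\in r\Bn^-$. With $\bS$ the universal model recalled in Section 1, put
$$
\cD(F,r):=\sum_\bp r^{|\bp|}\|F_\bp(\bS)\|,\qquad
d_\Bn(r):=\sup\{\cD(F,r):\ F\in H^\infty(\Bn),\ \|F\|_\infty\le1\}.
$$
Finally, let $N_m:=\binom{m+k-1}{k-1}$ be the number of $\bp$ with $|\bp|=m$, and define $\gamma_k\in(0,1)$ by
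$$\sum_{m\ge1}\sqrt{N_m}\,\gamma_k^m=\tfrac12.$$

\begin{main}[Popescu]
For every ${\bf n}\in\NN^k$ the following hold.
\begin{enumerate}
\item[(i)] $K_h(\Bn)=\frac13$.
\item[(ii)] If $k>1$, then
$$
\frac1{3\sqrt k}<\gamma_k\le K_{mh}(\Bn)<\frac{2\sqrt{\log k}}{\sqrt k}.
$$
Moreover, $\limsup_{k\to\infty}K_{mh}(\Bn)\sqrt{k/\log k}\le1$, uniformly in $n_1,\ldots,n_k$.
\item[(iii)] $d_\Bn(r)\le(1-r^2)^{-k/2}$ for $0\le r<1$, and $\lim_{r\to1}(1-r^2)^{k/2}d_\Bn(r)=1$.
\end{enumerate}
\end{main}

These are Corollary 5.5(ii), Corollary 4.2 and the asymptotic part of Theorem 2.13 of \cite{Po}; all numbering refers to the 2017 arXiv version. In that paper the lower bounds for the radii rest on minimal and orthogonal subsets of $\FF$ and on block matrix lemmas from earlier work. The upper bounds in (ii) are imported from \cite{BK}, where they depend on the Kahane--Salem--Zygmund theorem \cite[Chapter 6]{Ka}. The lower bound in (iii) is imported from \cite{BB}. The proofs below use none of this.

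Section 1 contains two elementary facts about $\bS$. The second is a case of Popescu's von Neumann inequality \cite{Po-poisson}, and we include his proof.

In Section 2, we prove (i), allowing operator coefficients. The method is Landau's proof of Bohr's inequality by means of Carath\'eodory's inequality (see \cite{Boas}). For earlier operator versions based on positivity, see \cite{PS}.

In Section 3, we prove (ii). Applying the same Carath\'eodory inequality to the vacuum vector makes the Cauchy--Schwarz argument of \cite{BK} available. For the upper bounds we take degree about $\log k$, as in \cite{BK}, but obtain the test polynomial from Parseval's identity, with no nets or tail estimates. Bounding a supremum by a high even moment is a known device; see Barvinok \cite{Ba} and, for random tensors, Dartois and McKenna \cite{DM}. A different construction of test polynomials, from chains of random unitary matrices, appears in \cite{PT}.

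In Section 4, we prove (iii). The use of an exponential sum with coefficients of size $r^n$ goes back to \cite{BB}. The simplification is that the sum only has to be flat in mean square, since an outer function then removes its peaks. We check flatness through the fourth moment, as Newman \cite{Ne} did for Gauss polynomials, using the Kusmin--Landau summation by parts \cite[Chapter 2]{GK}. We do not recover the error term of \cite{BB}, which is not part of (iii).

One statement of \cite{Po} needs a correction. Its Theorem 4.1 asserts the radius $\gamma_k$ also for operator coefficients, when $F(0)=a_0I$, $a_0\ge0$, and $\Re F\le I$. However, $F(\bX)={\rm diag}(X_{1,1},\ldots,X_{k,1})$ meets these conditions and has $\sum_\bp\|F_\bp(r\bS)\|=kr$, which exceeds $1$ at $r=1/(3\sqrt k)$ once $k\ge10$. We prove the scalar case under the same hypotheses in Section 3. In Section 5, we show that the exact radius for operator coefficients is $1-(2/3)^{1/k}$.

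\section{Preliminaries on the universal model}

All integrals over tori are taken with respect to normalized Haar measure. Let $\{e_\alpha\}$ be the standard basis of $\ell^2(\FF)=\bigotimes_i\ell^2(\FF_{n_i}^+)$, and let $e_0$ be the {\it vacuum vector}, indexed by the identity. The {\it universal model} $\bS=\{\bS_{i,j}\}$ is given by $\bS_\alpha e_\beta=e_{\alpha\beta}$. Each $E_i:=\sum_j\bS_{i,j}\bS_{i,j}^*$ is a projection acting on the $i$-th tensor factor, and
$$\Delta_{\rho\bS}=\prod_i(I-\rho^2E_i)\ge(1-\rho^2)^kI,\qquad 0\le\rho<1.$$
Hence $\rho\bS\in\Bn$ and $\bS\in\Bn^-$. Note also that multiplying the $i$-th row of $\bX$ by $z_i\in\TT$ does not change $\Phi_i$, so such rotations preserve $\Bn$.

\begin{lemma}\label{vac}
If $F$ has scalar coefficients $a_\alpha$, then the vectors $F_\bp(\bS)e_0$ are pairwise orthogonal, and
$$
\|F_\bp(\bX)\|\le\|F_\bp(\bS)e_0\|=\|F_\bp(\bS)\|,\qquad\bX\in\Bn^-.
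$$
\end{lemma}

\begin{proof}
Orthogonality is clear from $F_\bp(\bS)e_0=\sum_{\alpha\in\Lambda_\bp}a_\alpha e_\alpha$. Since
$$\sum_{\alpha\in\Lambda_\bp}\bX_\alpha\bX_\alpha^*=\Phi_1^{p_1}\cdots\Phi_k^{p_k}(I)\le I,$$
the row $[\bX_\alpha]_{\alpha\in\Lambda_\bp}$ is a contraction. Multiplying it by the column $[a_\alpha I]$ gives the inequality. The choice $\bX=\bS$ then gives the equality.
\end{proof}

Consequently, $K_{mh}(\Bn)$ is the largest $r$ such that $\cD(F,r)\le\|F\|_\infty$ for all $F\in H^\infty(\Bn)$. The next lemma supplies our test functions.

\begin{lemma}\label{lift}
Let $f(\bz)=\sum c_\bp\bz^\bp\in H^\infty(\DD^k)$ and put $\widetilde f(\bX):=\sum c_\bp X_{1,1}^{p_1}\cdots X_{k,1}^{p_k}$. Then $\widetilde f\in H^\infty(\Bn)$, $\|\widetilde f\|_\infty\le\|f\|_\infty$, and $\|\widetilde f_\bp(\bS)\|=|c_\bp|$.
\end{lemma}

\begin{proof}
The last assertion holds because the $\bS_{i,1}$ are isometries. Let $\bX\in\Bn(\cH)$. The series $\widetilde f(\bX)$ converges absolutely, since $\|X_{i,1}\|<1$ and $|c_\bp|\le\|f\|_\infty$. The maps $\Phi_i$ commute and have norm less than $1$, so their Neumann series give $\sum_\beta\bX_\beta\Delta_\bX\bX_\beta^*=I$. Thus the Berezin kernel
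$$Vh:=\sum_\beta e_\beta\otimes\Delta_\bX^{1/2}\bX_\beta^*h,\qquad h\in\cH,$$
is an isometry. From $\bX_{\alpha\beta}=\bX_\alpha\bX_\beta$ we get $(\bS_\alpha^*\otimes I)V=V\bX_\alpha^*$, and therefore
$$\widetilde f(\rho\bX)=V^*(\widetilde f(\rho\bS)\otimes I)V,\qquad 0<\rho<1.$$
A word in $\FF_{n_i}^+$ is uniquely a power of $g_1^i$ followed by a word not beginning with $g_1^i$. Hence $(\bS_{1,1},\ldots,\bS_{k,1})$ is a direct sum of copies of the coordinate multiplications on $H^2(\DD^k)$, and $\|\widetilde f(\rho\bS)\|\le\|f\|_\infty$. Let $\rho\to1$.
\end{proof}

\section{Carath\'eodory's inequality and the Bohr radius $K_h(\Bn)$}

In this section the coefficients may be operators. We consider free holomorphic functions such that
\begin{equation}\label{hyp}
F(0)=a_0I,\quad a_0\ge0,\qquad\text{and}\qquad\Re F\le I\ \text{ on }\Bn.
\end{equation}
Every nonzero bounded $F$ with scalar $F(0)$ satisfies \eqref{hyp} after multiplication by a suitable constant of modulus $1/\|F\|_\infty$.

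\begin{lemma}\label{car}
Under \eqref{hyp}, $\|F_m(\bX)\|\le2(1-a_0)$ for all $m\ge1$ and $\bX\in\Bn^-$.
\end{lemma}

\begin{proof}
By continuity of $F_m$, we may assume that $\bX\in\Bn$. The function
$$Q(\zeta):=2I-F(\zeta\bX)-F(\zeta\bX)^*,\qquad\zeta\in\TT,$$
takes positive values. It has mean $2(1-a_0)I$ and $m$-th Fourier coefficient $-F_m(\bX)$. So, for unit vectors $x,y$,
$$
|\langle F_m(\bX)x,y\rangle|\le\int_\TT|\langle Qx,y\rangle|
\le\frac12\int_\TT\big(\langle Qx,x\rangle+\langle Qy,y\rangle\big)=2(1-a_0).\qedhere
$$
\end{proof}

The following theorem contains part (i) of the Main Theorem, as well as \cite[Theorem 5.2]{Po}.

\begin{theorem}\label{h}
Under \eqref{hyp}, $\sum_m\|F_m(\bX)\|\le1$ for $\bX\in\frac13\Bn^-$. The inequality is strict if $F$ is not constant and $\bX\in\frac13\Bn$. Moreover, $K_h(\Bn)=\frac13$.
\end{theorem}

\begin{proof}
Write $\bX=\frac13{\bf Y}$. By Lemma \ref{car},
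$$
\sum_{m\ge0}3^{-m}\|F_m({\bf Y})\|\le a_0+2(1-a_0)\sum_{m\ge1}3^{-m}=1.
$$
If $F$ is not constant, the same lemma at $\bS$ forces $a_0<1$. If also ${\bf Y}\in\Bn$, then $\|F_m({\bf Y})\|\to0$, so the inequality is strict.

We have shown that $K_h(\Bn)\ge\frac13$. For the converse, let $0<a<1$ and
$$
\varphi_a(z):=\frac{a-z}{1-az}=a-(1-a^2)\sum_{m\ge1}a^{m-1}z^m.
$$
By Lemma \ref{lift}, $F(\bX):=\varphi_a(X_{1,1})$ has norm at most $1$, while
$$\sum_m\|F_m(r\bS)\|=a+\frac{(1-a^2)r}{1-ar}>1\qquad\text{for }\ \frac1{1+2a}<r<1.$$
Let $a\to1$.
\end{proof}

\section{The Bohr radius $K_{mh}(\Bn)$}

We now prove part (ii) of the Main Theorem, starting with the lower estimate.

\begin{theorem}\label{low}
If $F$ has scalar coefficients and satisfies \eqref{hyp}, then $\sum_\bp\|F_\bp(\bX)\|\le1$ for $\bX\in\gamma_k\Bn^-$. In particular, $K_{mh}(\Bn)\ge\gamma_k$. If $k>1$, then $\gamma_k>1/(3\sqrt k)$.
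\end{theorem}

\begin{proof}
For $m\ge1$, the Cauchy--Schwarz inequality and Lemmas \ref{vac} and \ref{car} give
$$
\sum_{|\bp|=m}\|F_\bp(\bX)\|\le\gamma_k^m\sum_{|\bp|=m}\|F_\bp(\bS)e_0\|
\le\gamma_k^m\sqrt{N_m}\,\|F_m(\bS)e_0\|\le2(1-a_0)\sqrt{N_m}\,\gamma_k^m.
$$
Summing over $m$ and adding the constant term, we get the bound $a_0+(1-a_0)=1$. If $k>1$, then $N_m\le k^m$, with strict inequality for $m\ge2$. Hence $\sum_{m\ge1}\sqrt{N_m}(3\sqrt k)^{-m}<\frac12$.
\end{proof}

The upper estimate needs a polynomial with many unimodular coefficients and small norm.

\begin{lemma}\label{avg}
For every $m\ge1$ there is a polynomial $P(\bz)=\sum_{|\bp|=m}\epsilon_\bp\bz^\bp$ on $\DD^k$ with all $|\epsilon_\bp|=1$ and
$$\|P\|_\infty^2\le k(m+1)N_m.$$
\end{lemma}

\begin{proof}
Write $P_\epsilon$ for the polynomial with coefficients $\epsilon\in\TT^{N_m}$. Its $k$-th power is homogeneous of degree $km$, so it has at most $N_{km}$ terms. By Cauchy--Schwarz and Parseval,
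$$
\|P_\epsilon\|_\infty^{2k}\le N_{km}\int_{\TT^k}|P_\epsilon(\bz)|^{2k}\,d\bz.
$$
For fixed $\bz\in\TT^k$, expand $P_\epsilon(\bz)^k$ by the multinomial theorem and apply Parseval in the variable $\epsilon$. With $\nu$ running over $\ZZ_+^{N_m}$,
$$
\int_{\TT^{N_m}}|P_\epsilon(\bz)|^{2k}\,d\epsilon
=\sum_{|\nu|=k}\Big(\frac{k!}{\nu!}\Big)^2\le k!\sum_{|\nu|=k}\frac{k!}{\nu!}=k!\,N_m^k.
$$
Thus $\|P_\epsilon\|_\infty^{2k}\le k!\,N_{km}N_m^k$ for some $\epsilon$. It remains to observe that
$$k!\,N_{km}=k(km+1)\cdots(km+k-1)\le(km+k)^k.\qedhere$$
\end{proof}

\begin{theorem}\label{up}
If $k>1$, then $K:=K_{mh}(\Bn)$ satisfies $kK^2<4\log k$. Moreover, $kK^2\le(1+o(1))\log k$ as $k\to\infty$, uniformly in $n_1,\ldots,n_k$.
\end{theorem}

\begin{proof}
Testing with $\widetilde P$, where $P$ is given by Lemma \ref{avg}, we get $K^mN_m\le\sqrt{k(m+1)N_m}$. Since $N_m\ge k^m/m!$, this yields $(kK^2)^m\le k\,(m+1)!$. Choose $m=\lceil\log k\rceil$. Then $k^{1/m}\le e$, and
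\begin{equation}\label{key}
kK^2\le e\,\big((m+1)!\big)^{1/m}.
\end{equation}
By Stirling's formula the right side is asymptotic to $m$, hence to $\log k$. This proves the second assertion.

For $k\ge8$ we have $\log k>2.07$. Applying the arithmetic-geometric mean inequality to $2,\ldots,m+1$ in \eqref{key}, we obtain
$$kK^2\le\tfrac e2(m+3)<\tfrac e2(\log k+4)<4\log k.$$
For $2\le k\le7$, testing with $X_{1,1}$ gives $K\le1$, so $kK^2\le k<4\log k$.
\end{proof}

We remark that these test functions vanish at $0$. Hence Theorem \ref{up} also holds for the radius $K^0_{mh}(\Bn)$ of the class $\{F\in H^\infty(\Bn):F(0)=0\}$. For this class, Cauchy's estimate $\|F_m(\bS)\|\le\|F\|_\infty$ can replace Lemma \ref{car} in the proof of Theorem \ref{low}. It gives $K^0_{mh}(\Bn)>1/(2\sqrt k)$ for $k>1$, and we recover \cite[Corollary 4.4]{Po}.

\section{The Bombieri--Bourgain theorem for the polyball}

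In this section, which does not depend on Sections 2 and 3, we prove part (iii) of the Main Theorem. The first step is a power series with geometrically decaying coefficients whose modulus on $\TT$ is nearly constant in mean square.

\begin{lemma}\label{flat}
Let $\varepsilon>0$. For every $r<1$ sufficiently close to $1$, there is $g(z)=\sum_{n\ge0}b_nz^n$ with
$$|b_n|=\sqrt{1-r^2}\,r^n\qquad\text{and}\qquad\big\||g|^2-1\big\|_{L^2(\TT)}<\varepsilon.$$
\end{lemma}

\begin{proof}
Fix $0<\lambda<2\pi$, put $q:=r^2$, and define
$$b_n:=\sqrt{1-q}\;r^n\exp\Big(-\frac{i\lambda q^n}{1-q}\Big).$$
The Fourier coefficients of $|g|^2$ satisfy $c_0=1$, $c_{-h}=\overline{c_h}$ and, for $h\ge1$,
$$
c_h=\sum_{n\ge0}b_{n+h}\overline{b_n}=r^h\sum_{n\ge0}(q^n-q^{n+1})e^{i\tau q^n},
\qquad\tau:=\lambda(1+q+\cdots+q^{h-1}).
$$
The last sum is a Riemann sum of mesh $1-q$ on $[0,1]$. So, for fixed $h$, we have $c_h\to\int_0^1e^{i\lambda ht}dt$ as $r\to1$.

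To dominate $c_h$, note that $s_n:=\tau(q^n-q^{n+1})=\lambda(1-q^h)q^n$ is a decreasing sequence in $(0,\lambda)$. The function $\psi(s):=s/(1-e^{-is})$ is smooth on $[0,\lambda]$, because $\lambda<2\pi$, and
$$
c_h=\frac{r^h}{\tau}\sum_{n\ge0}\psi(s_n)\big(e^{i\tau q^n}-e^{i\tau q^{n+1}}\big).
$$
Summation by parts bounds this sum by $C_\lambda:=2\max_{[0,\lambda]}|\psi|+\int_0^\lambda|\psi'|$. The arithmetic-geometric mean inequality gives $\tau\ge\lambda hr^{h-1}$. Hence $|c_h|\le C_\lambda/(\lambda h)$ for all $r$, and by dominated convergence
$$
\lim_{r\to1}\big\||g|^2-1\big\|_{L^2(\TT)}^2=\lim_{r\to1}2\sum_{h\ge1}|c_h|^2
=2\sum_{h\ge1}\Big(\frac{\sin(\lambda h/2)}{\lambda h/2}\Big)^2.
$$
The right side tends to $0$ as $\lambda\to2\pi$. Choose $\lambda$ so that it is less than $\varepsilon^2$.
\end{proof}

\begin{theorem}\label{bb}
We have $d_\Bn(r)\le(1-r^2)^{-k/2}$ for $0\le r<1$, and $(1-r^2)^{k/2}d_\Bn(r)\to1$ as $r\to1$.
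\end{theorem}

\begin{proof}
If $F\in H^\infty(\Bn)$ and $\|F\|_\infty\le1$, then Lemma \ref{vac} gives
$$\sum_\bp\|F_\bp(\bS)\|^2=\lim_{\rho\to1}\|F(\rho\bS)e_0\|^2\le1.$$
The upper bound follows by Cauchy--Schwarz, since $\sum_\bp r^{2|\bp|}=(1-r^2)^{-k}$.

For the lower bound, let $0<\varepsilon<\frac12$ and take $r$ and $g$ as in Lemma \ref{flat}. The outer function
$$u(z):=\exp\Big(-\int_\TT\frac{\zeta+z}{\zeta-z}\log^+|g(\zeta)|\,d\zeta\Big)$$
is bounded by $1$ and has modulus $1/\max\{1,|g|\}$ almost everywhere on $\TT$. Thus $f:=gu=\sum a_nz^n$ belongs to $H^\infty(\DD)$, with $\|f\|_\infty\le1$. Since $\log^+|g|\le\big||g|^2-1\big|$, we have $u(0)\ge e^{-\varepsilon}\ge1-\varepsilon$. Therefore
$$
\sqrt{1-r^2}\sum_n|a_n|r^n\ge\Big|\int_\TT f\overline g\,\Big|
=\Big|u(0)+\int_\TT u\,(|g|^2-1)\Big|\ge1-2\varepsilon.
$$
Applying Lemma \ref{lift} to $f(z_1)\cdots f(z_k)$, we conclude that $(1-r^2)^{k/2}d_\Bn(r)\ge(1-2\varepsilon)^k$ for all $r$ close to $1$.
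\end{proof}

This completes the proof of the Main Theorem.

\section{Multi-homogeneous expansions with operator coefficients}

We end with the correct form of Theorem \ref{low} for operator coefficients. The sufficiency of the radius below is due to Popescu \cite[Corollary 3.3]{Po}; the point here is its sharpness.

\begin{proposition}\label{op}
The largest $r$ such that $\sum_\bp\|F_\bp(\bX)\|\le1$ on $r\Bn^-$, for all $F$ with operator coefficients satisfying \eqref{hyp}, is $1-(2/3)^{1/k}$. For $k>1$, this number is less than $\gamma_k$.
\end{proposition}

\begin{proof}
The number $r=1-(2/3)^{1/k}$ solves
$$\sum_{m\ge1}N_mr^m=(1-r)^{-k}-1=\tfrac12.$$
When $k>1$ we have $\sqrt{N_m}<N_m$ for $m\ge1$, which gives the last assertion.

For ${\bf Y}\in\Bn^-$ and $\bp\ne0$, the operator $F_\bp({\bf Y})$ is a Fourier coefficient of the function $\bz\mapsto F_{|\bp|}(\{z_iY_{i,j}\})$ on $\TT^k$. Its norm is therefore at most $2(1-a_0)$, by Lemma \ref{car}. Summing over $\bp$ shows that this $r$ is admissible.

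Conversely, let $r$ be admissible, and fix $0<a<1$ and $M\in\NN$. Let $F$ be the diagonal matrix with entries $\varphi_a(X_{1,1}^{p_1}\cdots X_{k,1}^{p_k})$, $0<|\bp|\le M$. Then $F(0)=aI$, and $\|F\|_\infty\le1$ by Lemma \ref{lift}. Also, $\|F_\bp(\bS)\|\ge1-a^2$ for $0<|\bp|\le M$. Hence
$$a+(1-a^2)\sum_{m=1}^MN_mr^m\le1,\qquad\text{that is,}\qquad\sum_{m=1}^MN_mr^m\le\frac1{1+a}.$$
Letting $a\to1$ and $M\to\infty$, we obtain $r\le1-(2/3)^{1/k}$.
\end{proof}

\end{document}
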